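\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Heron triangles with two rational medians from three bilinear identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{prf}{\trivlist \item [\hskip
\labelsep {\bf Proof:}]\ignorespaces}{\qed \endtrivlist}

\begin{document}

\maketitle

\begin{abstract}
A Heron triangle has rational sides and rational area. Buchholz and Rathbun found an infinite family of such triangles in which two medians are rational too. Hone later expressed their coprime integer sides, these two medians and the area in terms of a pair of Somos-5 sequences, by an argument involving elliptic functions, real dynamics and elliptic curves over finite fields. We give a short, elementary and self-contained proof of his theorem. It rests on three bilinear identities coupling the two sequences, which follow by induction from the factorization of one quadratic polynomial. Every step can be checked by hand.
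\end{abstract}

\section{Introduction}

By Heron's formula, the area $\Delta$ of a triangle with sides $a,b,c$ satisfies
\begin{equation}\label{heron}
16\Delta^2=H(a,b,c):=(a+b+c)(-a+b+c)(a-b+c)(a+b-c),
\end{equation}
while the medians $k,\ell$ to the sides $a,b$ are determined by
\begin{equation}\label{med}
4k^2=2b^2+2c^2-a^2,\qquad 4\ell^2=2c^2+2a^2-b^2 .
\end{equation}
One speaks of a Heron triangle when $a,b,c$ and $\Delta$ are rational. Problem D21 in \cite{guy} asks whether all three medians of such a triangle can be rational. Even two rational medians were once thought impossible, until Buchholz \cite{bthesis} found the triangle $(73,51,26)$, for which $\Delta=420$, $k=\frac{35}{2}$ and $\ell=\frac{97}{2}$.

Buchholz and Rathbun \cite{br1} noticed that this example and several larger ones are governed by two solutions of the Somos-5 recurrence
\begin{equation}\label{somos}
\tau_{n}\tau_{n+5}=\tau_{n+1}\tau_{n+4}+\tau_{n+2}\tau_{n+3}.
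\end{equation}
We keep the indexing of \cite{hone}, but list the terms from $n=1$, so that each sequence is generated by the first five values shown:
\begin{equation}\label{seqs}
\begin{array}{ll}
(S_n)_{n\geq1}: & 1,\,1,\,2,\,3,\,5,\,11,\,37,\,83,\,274,\ldots,\\[2pt]
(T_n)_{n\geq1}: & 1,\,-1,\,1,\,1,\,-7,\,8,\,-1,\,-57,\,391,\ldots.
\end{array}
\end{equation}
In \cite{br2} they obtained infinitely many Heron triangles with two rational medians from an elliptic curve, but the link with (\ref{seqs}) stayed conjectural until Hone established the following result \cite[Theorem 1.2]{hone}; see \cite{unicorns} for an exposition.

\begin{thm}[Hone]\label{main}
Let $n\geq1$. Then
\begin{align*}
a&=|S_{n+1}S_{n+2}^3S_{n+3}T_{n+2}+S_n^2S_{n+1}T_{n+3}T_{n+4}^2|,\\
b&=|S_n^2S_{n+1}T_{n+3}T_{n+4}^2-T_{n+1}T_{n+2}^3T_{n+3}S_{n+2}|,\\
c&=|T_{n+1}T_{n+2}^3T_{n+3}S_{n+2}-S_{n+1}S_{n+2}^3S_{n+3}T_{n+2}|
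\end{align*}
are integers with $\gcd(a,b,c)=1$, and they are the sides of a non-degenerate Heron triangle. Its medians to the sides $a$ and $b$ are the rational numbers
\begin{align*}
k&=\tfrac12|S_{n+4}T_{n+4}(T_nT_{n+1}^2T_{n+2}-S_nS_{n+1}^2S_{n+2})|,\\
\ell&=\tfrac12|S_nT_n(T_{n+2}T_{n+3}^2T_{n+4}-S_{n+2}S_{n+3}^2S_{n+4})|,
\end{align*}
and its area is
$$
\Delta=|S_nS_{n+1}S_{n+2}^2S_{n+3}S_{n+4}T_nT_{n+1}T_{n+2}^2T_{n+3}T_{n+4}|.
$$
\end{thm}

The only earlier proof known to us is the original one, which has three stages. First the sequences are written in terms of the Weierstrass sigma function, and identities for the lengths and for certain half-angle cotangents (the Schubert parameters) are checked by comparing poles. Next, the signs of these quantities are controlled through the real dynamics of a Quispel-Roberts-Thompson (QRT) map. Lastly, common factors are excluded by reducing an elliptic curve modulo primes, with separate arguments for the bad primes $2$, $3$ and $17$. Hone remarks that the identities for the Schubert parameters could also be proved algebraically, at the cost of heavy computer algebra.

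We replace all three stages by the identities
\begin{equation}\label{three}
\begin{gathered}
S_nS_{n+3}=S_{n+1}S_{n+2}-T_{n+1}T_{n+2},\\
T_nT_{n+3}=S_{n+1}S_{n+2}+T_{n+1}T_{n+2},\\
S_{n+4}T_n+S_{n+2}T_{n+2}+S_nT_{n+4}=0.
\end{gathered}
\end{equation}
These have the shape of the classical addition formulae for theta functions \cite[Chapter XXI]{ww}, and we claim no novelty for the idea of coupling two Somos sequences bilinearly. Other relations between $(S_n)$ and $(T_n)$ appear in \cite{hone}, and Svinin \cite{svinin} has studied a different coupled system, built from mixed products, whose two components satisfy a common Somos-5 recurrence. Our point is that (\ref{three}) has a very short direct proof, and that the whole of Theorem \ref{main} follows quickly from it.

In Section 2 we prove (\ref{three}), by an induction which also shows that the terms are non-zero integers and that nearby terms are coprime. Section 3 deduces the theorem, and Section 4 contains some closing comments. Apart from (\ref{heron}) and (\ref{med}), no result from the literature is used.

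\section{Coupled Somos-5 sequences and a QRT map}

\subsection{Algebraic properties of the coupling}

Only five consecutive terms of each sequence occur in Theorem \ref{main}. With $x_j=S_{n+j}$ and $y_j=T_{n+j}$ in mind, we consider rational numbers $x_0,\ldots,x_4$, $y_0,\ldots,y_4$ and the corresponding instances of (\ref{three}), namely
\begin{gather}
x_0x_3=x_1x_2-y_1y_2,\qquad y_0y_3=x_1x_2+y_1y_2,\label{r1}\\
x_1x_4=x_2x_3-y_2y_3,\qquad y_1y_4=x_2x_3+y_2y_3,\label{r2}\\
x_4y_0+x_2y_2+x_0y_4=0.\label{r3}
\end{gather}
Assuming that $x_jy_j\neq0$ for $j=1,2,3$, we introduce the ratios
\begin{equation}\label{ratios}
g=\frac{y_1y_2}{x_1x_2},\qquad h=\frac{y_2y_3}{x_2x_3},\qquad
\xi=\frac{x_4y_0}{x_2y_2},\qquad \eta=\frac{x_0y_4}{x_2y_2}.
\end{equation}
Then (\ref{r1}) and (\ref{r2}) say that
\begin{equation}\label{pm}
1-g=\frac{x_0x_3}{x_1x_2},\quad 1+g=\frac{y_0y_3}{x_1x_2},\quad
1-h=\frac{x_1x_4}{x_2x_3},\quad 1+h=\frac{y_1y_4}{x_2x_3},
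\end{equation}
and multiplying these in pairs gives
\begin{equation}\label{xieta}
h\xi=(1+g)(1-h),\qquad g\eta=(1-g)(1+h).
\end{equation}
The remaining relation (\ref{r3}) reads
\begin{equation}\label{sum}
\xi+\eta=-1 .
\end{equation}
Multiplying by $gh$, we see that when (\ref{r1}) and (\ref{r2}) hold, (\ref{r3}) is equivalent to the symmetric equation
\begin{equation}\label{curve}
F(g,h):=g(1+g)(1-h)+h(1+h)(1-g)+gh=0 .
\end{equation}

\begin{lem}\label{step}
Let $x_0,\ldots,x_4,y_0,\ldots,y_4$ be non-zero rational numbers satisfying (\ref{r1})--(\ref{r3}), and define $x_5,y_5$ by
$$
x_0x_5=x_1x_4+x_2x_3,\qquad y_0y_5=y_1y_4+y_2y_3 .
$$
Then (\ref{r1})--(\ref{r3}) remain true when all indices are raised by one; that is,
\begin{gather}
x_2x_5=x_3x_4-y_3y_4,\qquad y_2y_5=x_3x_4+y_3y_4,\label{n2}\\
x_5y_1+x_3y_3+x_1y_5=0.\label{n3}
\end{gather}
\end{lem}

\begin{prf}
Put $g'=y_3y_4/(x_3x_4)$, so that $gg'=h(1+h)/(1-h)$ by (\ref{pm}). The quadratic $F(t,h)$ in $t$ has leading coefficient $1-h\neq0$, constant term $h(1+h)$ and the root $g\neq 0$. Its other root is therefore $g'$:
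$$
F(t,h)=(1-h)(t-g)(t-g').
$$
Setting $t=1$ and $t=-1$, and using (\ref{pm}) and (\ref{xieta}), we obtain
\begin{align*}
2-h&=(1-h)(1-g)(1-g')=x_0x_4x_2^{-2}\,(1-g'),\\
h(1+2h)&=(1-h)(1+g)(1+g')=h\xi\,(1+g').
\end{align*}
By (\ref{pm}), the definitions of $x_5$ and $y_5$ now become
\begin{align*}
x_0x_5&=(2-h)\,x_2x_3=x_0x_3x_4(1-g')/x_2,\\
y_0y_5&=(1+2h)\,x_2x_3=y_0x_3x_4(1+g')/y_2,
\end{align*}
which is (\ref{n2}). Raising the indices replaces $(g,h)$ by $(h,g')$, so (\ref{n3}) is equivalent to $F(h,g')=0$. This holds because $F$ is symmetric and $F(g',h)=0$.
\end{prf}

\begin{remark}
Passing from one root of a biquadratic to the other is the standard construction of a QRT map \cite{qrt}. The substitution $U=1-g$, $V=1-h$ turns (\ref{curve}) into the curve $U^2V+UV^2-5UV+U+V+1=0$ used in \cite{hone}. There the two sequences give two separate orbits on this curve, whereas here one orbit describes both.
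\end{remark}

\subsection{Arithmetical properties of the two sequences}

Proving integrality and coprimality in the same induction is a familiar device for a single Somos sequence; see Bergman's argument in \cite{gale}. The coupling lets us apply it to both sequences at once.

\begin{propn}\label{arith}
For all $n\geq1$, the terms $S_n$ and $T_n$ are well-defined non-zero integers, the identities (\ref{three}) hold, and the six numbers
$$
S_n,\ S_{n+1},\ S_{n+2},\ T_n,\ T_{n+1},\ T_{n+2}
$$
are pairwise coprime.
\end{propn}

\begin{prf}
The rational numbers $S_n$ are positive and non-decreasing, since inductively (\ref{somos}) gives $S_{n+5}>S_{n+4}S_{n+1}/S_n\geq S_{n+4}$.

We show by induction on $n$ that the ten terms $x_j=S_{n+j}$, $y_j=T_{n+j}$, $0\leq j\leq4$, are non-zero integers satisfying (\ref{r1})--(\ref{r3}), and that any two of them whose indices differ by at most $2$ are coprime. For $n=1$ the terms are $1,1,2,3,5$ and $1,-1,1,1,-7$. They are pairwise coprime, and the relations read
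$$
3=2+1,\quad 1=2-1,\quad 5=6-1,\quad 7=6+1,\quad 5+2-7=0 .
$$

Suppose that the assertion holds for $n$. Then $x_5=S_{n+5}$ and $y_5=T_{n+5}$ are defined, and Lemma \ref{step} gives the relations for $n+1$. Both $x_0x_5$ and $x_2x_5$ are integers, by (\ref{somos}) and (\ref{n2}), and $\gcd(x_0,x_2)=1$. Hence $x_5$ is an integer, and likewise so is $y_5$.

By (\ref{n2}), $x_5$ divides the difference of the coprime integers $x_3x_4$ and $y_3y_4$, and $y_5$ divides their sum. So both are coprime to $x_3x_4y_3y_4$. In particular neither is zero, because $x_4\geq5$. Finally, by (\ref{n3}) a common prime factor of $x_5$ and $y_5$ would divide $x_3y_3$, which has just been excluded.
\end{prf}

\section{Proof of the main result}

The geometric part of the theorem depends only on the relations (\ref{xieta}) and (\ref{sum}) between the four ratios.

\begin{lem}\label{geom}
Suppose that $g,h,\xi,\eta$ satisfy (\ref{xieta}) and (\ref{sum}), and let
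\begin{gather*}
A=1+h\eta^2,\qquad B=h\eta^2-gh,\qquad C=1-gh,\\
K=g\xi(1+h)-\eta(1-h),\qquad L=h\eta(1+g)-\xi(1-g).
\end{gather*}
Then $H(A,B,C)=16(gh\xi\eta)^2$, and
$$
K^2=2B^2+2C^2-A^2,\qquad L^2=2C^2+2A^2-B^2 .
$$
\end{lem}

\begin{prf}
Since $g\xi=-g-g\eta$ and $h\eta=-h-h\xi$, the relations (\ref{xieta}) give
\begin{equation}\label{other}
g\xi=gh-h-1,\qquad h\eta=gh-g-1 .
\end{equation}
They also give $h\xi+g\eta=2(1-gh)$, and so
\begin{equation}\label{lin}
g\xi^2+h\eta^2=(gh-1)(\xi+\eta)-(h\xi+g\eta)=gh-1 .
\end{equation}
The four factors of $H(A,B,C)$ are therefore
\begin{equation}\label{factors}
\begin{aligned}
A+B+C&=-2g\xi^2, &\qquad -A+B+C&=-2gh,\\
A-B+C&=2, & A+B-C&=2h\eta^2,
\end{aligned}
\end{equation}
and their product is $16(gh\xi\eta)^2$.

Next put $u=(1+g)\xi$ and $v=g^2(1-h)$, so that $uv=g^2h\xi^2$ by (\ref{xieta}). From (\ref{other}) and (\ref{sum}) we have
$$
1+h\eta=-g(1-h),\qquad (1-h)\eta=g(1-h)-\xi ,
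$$
whence
\begin{align*}
K&=u+g(h\xi)+(1+h\eta)=u+g(1+g)(1-h)-g(1-h)=u+v,\\
B-C&=h\eta^2-1=\xi+(1+h\eta)\eta=\xi-g(1-h)\eta=u-v .
\end{align*}
By (\ref{factors}) we also have $(B+C)^2-A^2=4g^2h\xi^2=4uv$. Thus
$$
2B^2+2C^2-A^2=(B-C)^2+(B+C)^2-A^2=(u-v)^2+4uv=K^2 .
$$

The hypotheses are unchanged by the exchange $(g,\xi)\leftrightarrow(h,\eta)$. This sends $K$ to $L$ and, by (\ref{lin}), sends $(A,B,C)$ to $(-B,-A,C)$. The formula for $L^2$ follows.
\end{prf}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $n\geq1$ and put $x_j=S_{n+j}$, $y_j=T_{n+j}$. By Proposition \ref{arith} these are non-zero integers, and Lemma \ref{geom} applies to the ratios (\ref{ratios}). Consider the three integers
$$
D=x_1x_2^3x_3y_2,\qquad E=x_0^2x_1y_3y_4^2=Dh\eta^2,\qquad G=x_2y_1y_2^3y_3=Dgh .
$$
The numbers $a,b,c$ in the theorem are
\begin{equation}\label{abc}
a=|D+E|=|DA|,\quad b=|E-G|=|DB|,\quad c=|G-D|=|DC| .
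\end{equation}
Multiplying the monomials in (\ref{ratios}) and (\ref{pm}), we also find
\begin{align*}
Dg\xi(1+h)&=x_4y_4\,y_0y_1^2y_2, & D\eta(1-h)&=x_4y_4\,x_0x_1^2x_2,\\
Dh\eta(1+g)&=x_0y_0\,y_2y_3^2y_4, & D\xi(1-g)&=x_0y_0\,x_2x_3^2x_4,
\end{align*}
and $D^2gh\xi\eta=x_0x_1x_2^2x_3x_4\,y_0y_1y_2^2y_3y_4$. So the other three numbers in the theorem are
$$
k=\tfrac12|DK|,\qquad \ell=\tfrac12|DL|,\qquad \Delta=|D^2gh\xi\eta|>0 .
$$
Now $H(a,b,c)=2a^2b^2+2b^2c^2+2c^2a^2-a^4-b^4-c^4$, so the homogeneous equations (\ref{heron}) and (\ref{med}) involve only the squares of $a,b,c,k,\ell,\Delta$. Hence they hold by Lemma \ref{geom}, whatever the signs inside the absolute values.

In particular $H(a,b,c)>0$, so the product of $-a+b+c$, $a-b+c$ and $a+b-c$ is positive. Any two of these have a non-negative sum, so at most one is negative, and hence all three are positive. Thus $a,b,c$ are the sides of a non-degenerate triangle, and (\ref{heron}) and (\ref{med}) show that its area is $\Delta$ and its medians to $a,b$ are $k,\ell$.

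It remains to show that $\gcd(a,b,c)=1$. By Proposition \ref{arith}, $x_1x_2^2x_3$ is coprime to $y_1y_2^2y_3$, so $\gcd(D,G)=|x_2y_2|$. By the same proposition $x_2y_2$ is coprime to $E$, so $\gcd(D,E,G)=1$. If a prime $p$ divides $a$, $b$ and $c$, then (\ref{abc}) gives
$$
D\equiv G\equiv E\equiv-D \pmod p .
$$
This common residue is non-zero, so $p=2$ and $D,E,G$ are odd. Their factors $x_0,x_1,x_2,x_3,y_1,y_2$ are then all odd, which contradicts $x_0x_3=x_1x_2-y_1y_2$.
\end{proof}

\begin{remark}
After multiplication by $D/2$, the quantities (\ref{factors}) are the four signed lengths whose factorization was discovered by Hone, and (\ref{lin}) is equivalent to the linear relation between them that is proved with elliptic functions in \cite[Lemma 3.1]{hone}. Table \ref{tab} illustrates the notation for the first two triangles.
\end{remark}

\begin{table}[h!]
\centering
\caption{Ratios, signed sides and signed doubled medians for $n=1,2$.}
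\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|r||r|r|r|r|r||r|r|r|r|r|}
\hline
$n$ & $g$ & $h$ & $\xi$ & $\eta$ & $D$ & $DA$ & $DB$ & $DC$ & $DK$ & $DL$\\
\hline\hline
1 & $-\frac12$ & $\frac16$ & $\frac52$ & $-\frac72$ & 24 & 73 & 51 & 26 & 35 & $-97$\\
\hline
2 & $\frac16$ & $-\frac7{15}$ & $-\frac{11}3$ & $\frac83$ & 270 & $-626$ & $-875$ & 291 & $-1144$ & 433\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

The identities (\ref{three}) account for both the geometry and the arithmetic in Theorem \ref{main}. No analysis of signs is needed, because we verify the equations (\ref{heron}) and (\ref{med}) directly, and a positive value of $H$ forces the triangle inequalities. Since the sides are coprime and $\Delta\geq S_{n+4}\to\infty$, the argument also recovers, without elliptic curves, Buchholz and Rathbun's result that there are infinitely many dissimilar Heron triangles with two rational medians.

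The paper \cite{hone} contains further results of independent interest, on the Schubert parameters, on periodic sign patterns and on periods modulo a prime. These are not part of Theorem \ref{main}, and we have neither used nor reproved them.

\end{document}
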